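\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathbb{D}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\vep}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\title[Transportation-information inequalities]{An elementary proof of the
characterization of transportation-information inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the inequalities $\alpha(T_\Phi(\nu,\mu))\le I(\nu|\mu)$,
where $T_\Phi$ is a transportation cost and $I$ is the
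Fisher-Donsker-Varadhan information of an ergodic Markov process with
invariant law $\mu$. Guillin, L\'eonard, Wu and Yao characterized them by
bounds on Feynman-Kac semigroups and by deviation inequalities for time
averages. We give a short, self-contained proof of their whole theorem,
including non-convex $\alpha$ and the assertions on non-reversible processes.
\\
The deviation inequality is obtained by solving a quadratic equation. Its
converse is obtained by computing a second moment on a finite time interval.
No large deviation theorem, ergodic theorem or stochastic calculus is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\XX$ be a Polish space and $M_1(\XX)$ the set of its probability
measures. Following Gozlan and L\'eonard \cite{GL}, take a non-empty family
$\Phi$ of couples $(u,v)$ of bounded measurable functions and put
\begin{equation}\label{cost}
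T_\Phi(\nu,\mu):=\sup_{(u,v)\in\Phi}\,[\nu(u)-\mu(v)],
\qquad \nu,\mu\in M_1(\XX),
\end{equation}
where $\nu(u):=\int u\,d\nu$. One requires that $u\le v$ for every
$(u,v)\in\Phi$ and that $T_\Phi\ge0$. By Kantorovich duality, the usual
transportation costs are of this form.

Let $\alpha:[0,\infty)\to[0,\infty]$ be nondecreasing and left continuous,
with $\alpha(0)=0$. We set $\alpha(\infty):=\sup\alpha$ and
$$
\alpha^\circledast(\lambda):=\sup_{r\ge0}\,[\lambda r-\alpha(r)],
\qquad\lambda\ge0 .
$$
For a Markov process $(X_t)$ with ergodic invariant law $\mu$, Guillin,
L\'eonard, Wu and Yao \cite{GLWY} introduced the transportation-information
inequality
\begin{equation}
\alpha(T_\Phi(\nu,\mu))\le I(\nu|\mu),\qquad\forall\nu\in M_1(\XX),
\tag{$T_\Phi I$}
\end{equation}
in which $I(\nu|\mu)$ is the Dirichlet energy of $\sqrt{d\nu/d\mu}$. Their main
theorem says that $T_\Phi I$ forces deviations of size $r$ of the time averages
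$\frac1t\int_0^tu(X_s)\,ds$ above $\mu(v)$ to have stationary probability at
most $e^{-t\alpha(r)}$, and that the converse holds for reversible processes.
It is recalled in full as Theorem \ref{main} below.

\subsection*{The purpose of this paper}
We prove this theorem directly. The proof in \cite{GLWY} rests on three
results of L.~Wu: a deviation inequality \cite{Wu00c}, a general large
deviation lower bound \cite[Theorem B.1]{Wu00b}, and the identification of its
rate function with $I$ \cite[Corollary B.11]{Wu00b}. They are replaced here by
two observations.

\begin{enumerate}[-]
\item For a fixed observable and a fixed level, $T_\Phi I$ says that one
quadratic form is nonnegative wherever another one is. A rotation in a plane
then produces the right parameter for the exponential Chebyshev inequality.
One needs neither the contracted rate function and its Legendre transform, nor
the convexity of $I$.

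\item For the converse, a weak law of large numbers under an explicit weight on
the paths over $[0,t]$ is enough. A single two-point formula, (\ref{two})
below, gives the mass of this weight, its marginals and the decay of its
correlations. No new process has to be constructed. The exponent appears at
once as a Dirichlet energy, so that no rate function has to be identified.
\end{enumerate}

\subsection*{Organization of the paper}
Section 2 sets up the framework, states the theorem and reduces it to three
lemmas about a single bounded function. The two lemmas which hold without
reversibility are proved in Section 3, and the third in Section 4.

\subsection*{About the literature}
Theorem \ref{main} is the Markov counterpart of the criteria of Bobkov and
G\"otze \cite{BG} and of Gozlan and L\'eonard \cite{GL} for
transportation-entropy inequalities. The later accounts that we know
\cite{GLWW,GLs,GGW,LY} quote it, or derive the deviation inequality from
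\cite{Wu00c}.

Our three lemmas are known in substance, and several ideas in their proofs are
borrowed. Lemma \ref{lem-FK} is the Lumer-Phillips argument, used for this
purpose by Wu \cite{Wu00c}; the converse by differentiation at time zero is in
\cite{GLWY}. Lemma \ref{lem-up} is a form of Wu's deviation inequality. The
algebraic fact from which we derive it is Yakubovich's S-lemma, surveyed by
P\'olik and Terlaky \cite{PT}, and the rotation is the one in the rank-one
decomposition of Sturm and Zhang \cite{SZ}.

Lemma \ref{lem-low} is a special case of the Donsker-Varadhan lower bound. The
change of measure by the potential $-\LL g/g$ goes back to Donsker and Varadhan
\cite{DV}, and the work closest to Section 4 is that of Fukushima and Takeda
\cite{FT}. On a locally compact space, they transform a symmetric process by a
multiplicative functional into a conservative ergodic one, to which the ergodic
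theorem is applied. See also Deuschel and Stroock \cite[Section 5.3]{DS} and,
for the choice of $g$ in the range of the resolvent, \cite[Chapter 6]{FOT} and
\cite{TT}. Jain and Krylov \cite{JK} treat general $L^2$-semigroups through the
entropy of stationary processes on the Skorokhod space and the contraction
principle, and identify the rate function afterwards. These works prove more
than is needed here, such as bounds for individual starting points. Section 4
keeps their change of measure and dispenses with the theory around it.

\subsection*{Convention and notation}
\begin{enumerate}[-]
\item $b\BB$ is the space of bounded Borel functions from $\XX$ to $\rr$.
\item $\<\cdot,\cdot\>_\nu$ and $\|\cdot\|_\nu$ are the inner product and the
norm of the real space $L^2(\nu)$. The operator norm on $L^2(\mu)$ is written
$\|\cdot\|$.
\item For $h\in b\BB$ and $t>0$, we put $L_t(h):=\frac1t\int_0^th(X_s)\,ds$.
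\end{enumerate}

\section{Characterizations of $T_\Phi I$}

\subsection{The process, its information and its Feynman-Kac semigroups}
The framework is that of \cite{GLWY}. Let $((X_t)_{t\ge0},(\pp_x)_{x\in\XX})$
be a Markov process, progressively measurable so that $L_t$ makes sense, with
semigroup $(P_t)$ and invariant law $\mu\in M_1(\XX)$. We write
$\pp_\beta=\int\pp_x\,\beta(dx)$.

\subsubsection*{Assumption: Ergodicity}
A function $k\in b\BB$ with $P_tk=k$ $\mu$-a.e.\ for every $t\ge0$ is
$\mu$-a.e.\ constant.

\subsubsection*{Assumption: The Dirichlet form}
The semigroup is strongly continuous on $L^2(\mu)$, with generator
$(\LL,\dd_2(\LL))$, and the quadratic form $g\mapsto\<-\LL g,g\>_\mu$ on
$\dd_2(\LL)$ is closable. Its closure is the symmetrized Dirichlet form
$(\EE,\dd(\EE))$.

\medskip
By the \emph{symmetric case} we mean that every $P_t$ is symmetric on
$L^2(\mu)$. Then $\EE(g,h)=\<-\LL g,h\>_\mu$ for $g\in\dd_2(\LL)$ and
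$h\in\dd(\EE)$.

The Fisher-Donsker-Varadhan information is
$$
I(\nu|\mu):=\begin{cases}
\EE(\sqrt f,\sqrt f)&\text{if }\nu=f\mu\text{ and }\sqrt f\in\dd(\EE),\\
+\infty&\text{otherwise,}
\end{cases}
$$
and the Feynman-Kac semigroup of $V\in b\BB$ is
$P_t^Vg(x):=\ee_x[g(X_t)\exp\int_0^tV(X_s)\,ds]$.

\subsubsection*{Three textbook facts}
We take the following for granted, as does \cite{GLWY}.

\begin{enumerate}
\item[(F1)] \emph{Contractions operate on a Dirichlet form}
\cite[Theorem 1.4.1]{FOT}. If $g\in\dd(\EE)$ and $n>0$, then $|g|$ and
$|g|\wedge n$ belong to $\dd(\EE)$ and have energy at most $\EE(g,g)$. In
particular, for $g\ne0$,
\begin{equation}\label{nug}
\nu_g:=\frac{g^2\mu}{\mu(g^2)}\quad\text{satisfies}\quad
I(\nu_g|\mu)\le\frac{\EE(g,g)}{\mu(g^2)}.
\end{equation}

\item[(F2)] \emph{The Feynman-Kac formula.} For $V\in b\BB$, $(P_t^V)$ is a
strongly continuous semigroup on $L^2(\mu)$ with generator $\LL+V$ and domain
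$\dd_2(\LL)$. This is the content of the identity
$P_t^Vg=P_tg+\int_0^tP_s(VP^V_{t-s}g)\,ds$. In the symmetric case $\LL+V$ is
self-adjoint, so $P_t^V$ is symmetric.

\item[(F3)] \emph{Biconjugation on the line.} If $\alpha$ is convex, then
$\alpha(r)=\sup_{\lambda\ge0}[\lambda r-\alpha^\circledast(\lambda)]$ for all
$r\ge0$. Indeed $r\mapsto\alpha(r^+)$ is convex and lower semicontinuous on
$\rr$, hence the supremum of its affine minorants, whose slopes are
nonnegative.
\end{enumerate}

\subsection{The theorem and its reduction to one observable}
The following is Theorem 2.2 of the 2007 preprint \cite{GLWY}, and Theorem 2.4
of the published version.

\begin{thm}[Guillin-L\'eonard-Wu-Yao]\label{main}
With $(X_t)$, $\Phi$ and $\alpha$ as above, consider these five statements.
\begin{enumerate}
\item[$(a)$] The inequality $T_\Phi I$ holds.

\item[$(b)$] Whenever $(u,v)\in\Phi$ and $\lambda,t\ge0$,
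$$
\|P_t^{\lambda u}\|\le e^{t[\lambda\mu(v)+\alpha^\circledast(\lambda)]}.
$$

\item[$(b')$] Whenever $(u,v)\in\Phi$ and $\lambda\ge0$,
$$
\limsup_{t\to\infty}\frac1t\log\ee_\mu e^{\lambda tL_t(u)}
\le\lambda\mu(v)+\alpha^\circledast(\lambda).
$$

\item[$(c)$] Whenever $(u,v)\in\Phi$, $r,t>0$, and $\beta\in M_1(\XX)$ has a
density $d\beta/d\mu\in L^2(\mu)$,
$$
\pp_\beta\big(L_t(u)\ge\mu(v)+r\big)
\le\Big\|\frac{d\beta}{d\mu}\Big\|_\mu e^{-t\alpha(r)}.
$$

\item[$(c')$] Whenever $(u,v)\in\Phi$ and $r\ge0$, some $\beta\in M_1(\XX)$
with a density $d\beta/d\mu\in L^2(\mu)$ satisfies
$$
\limsup_{t\to\infty}\frac1t\log\pp_\beta\big(L_t(u)\ge\mu(v)+r\big)
\le-\alpha(r).
$$
\end{enumerate}
They are related as follows.
\begin{enumerate}[(1)]
\item Always, $(a)\Rightarrow(b)\Rightarrow(b')$ and
$(a)\Rightarrow(c)\Rightarrow(c')$.
\item For convex $\alpha$, $(a)\Leftrightarrow(b)$.
\item In the symmetric case, $(a)\Leftrightarrow(c)\Leftrightarrow(c')$. In the
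symmetric case with convex $\alpha$, all five statements are equivalent.
\end{enumerate}
\end{thm}

It is understood that $(b)$ and $(b')$ impose nothing when
$\alpha^\circledast(\lambda)=\infty$. The proof uses three lemmas, in which
neither $\Phi$ nor $\alpha$ appears.

\begin{lem}\label{lem-FK}
For $V\in b\BB$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\nu(V)\le I(\nu|\mu)$ for all $\nu\in M_1(\XX)$;
\item $\mu(Vg^2)\le\EE(g,g)$ for all $g\in\dd(\EE)$;
\item $\|P_t^V\|\le1$ for all $t\ge0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem-up}
Let $w\in b\BB$ and $\gamma\in[0,\infty]$. Suppose that $I(\nu|\mu)\ge\gamma$
for every $\nu\in M_1(\XX)$ with $\nu(w)\ge0$. Then for every $t>0$ and every
$\beta\in M_1(\XX)$ with a density $d\beta/d\mu\in L^2(\mu)$,
$$
\pp_\beta\big(L_t(w)>0\big)\le\Big\|\frac{d\beta}{d\mu}\Big\|_\mu e^{-\gamma t}.
$$
\end{lem}

\begin{lem}\label{lem-low}
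In the symmetric case, let $w\in b\BB$ and $\nu,\beta\in M_1(\XX)$ satisfy
$\nu(w)>0$ and $\beta\ll\mu$. Then
$$
\liminf_{t\to\infty}\frac1t\log\pp_\beta\big(L_t(w)>0\big)\ge-I(\nu|\mu).
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
We first rewrite $(a)$ and $(b)$. Statement $(a)$ is equivalent to
\begin{equation}\label{a}
\nu(u)-\mu(v)>r\ \Longrightarrow\ I(\nu|\mu)\ge\alpha(r),
\qquad\forall\nu,\ (u,v)\in\Phi,\ r\ge0 .
\end{equation}
One direction is the monotonicity of $\alpha$. For the other, let
$r\uparrow T_\Phi(\nu,\mu)$ and use left continuity; if $T_\Phi(\nu,\mu)=0$
there is nothing to prove. Next, by Lemma \ref{lem-FK} with
$V=\lambda(u-\mu(v))-\alpha^\circledast(\lambda)$, for each $\lambda$ such that
$\alpha^\circledast(\lambda)<\infty$, statement $(b)$ is equivalent to
\begin{equation}\label{b}
\lambda[\nu(u)-\mu(v)]-\alpha^\circledast(\lambda)\le I(\nu|\mu),
\qquad\forall\nu,\ (u,v)\in\Phi,\ \lambda\ge0 .
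\end{equation}

\medskip\noindent{\bf Part (1).}

\noindent$\bullet$ $(a)\Rightarrow(b)$: Put $r=[\nu(u)-\mu(v)]^+$, so that
$r\le T_\Phi(\nu,\mu)$. The left side of (\ref{b}) is at most
$\lambda r-\alpha^\circledast(\lambda)\le\alpha(r)\le I(\nu|\mu)$.

\noindent$\bullet$ $(b)\Rightarrow(b')$: One has
$\ee_\mu e^{\lambda tL_t(u)}=\<1,P_t^{\lambda u}1\>_\mu\le\|P_t^{\lambda u}\|$.

\noindent$\bullet$ $(a)\Rightarrow(c)$: For $0\le r'<r$, Lemma \ref{lem-up}
applies to $w=u-\mu(v)-r'$ and $\gamma=\alpha(r')$. The event in $(c)$ is
contained in $\{L_t(w)>0\}$. Let $r'\uparrow r$.

\noindent$\bullet$ $(c)\Rightarrow(c')$: Take $\beta=\mu$. The case $r=0$ holds
because $\alpha(0)=0$.

\medskip\noindent{\bf Part (2).} Assume $(b)$, and let $\nu(u)-\mu(v)>r\ge0$.
By (\ref{b}), $\lambda r-\alpha^\circledast(\lambda)\le I(\nu|\mu)$ for all
$\lambda\ge0$. Now (F3) gives (\ref{a}).

\medskip\noindent{\bf Part (3).}

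\noindent$\bullet$ $(c')\Rightarrow(a)$: Let $\nu(u)-\mu(v)>r\ge0$, and take
the law $\beta$ provided by $(c')$. Comparing $(c')$ with Lemma \ref{lem-low}
for $w=u-\mu(v)-r$ gives $-I(\nu|\mu)\le-\alpha(r)$, which is (\ref{a}).

\noindent$\bullet$ $(b')\Rightarrow(c')$ for convex $\alpha$: Take $\beta=\mu$.
By Markov's inequality and $(b')$, the upper limit in $(c')$ is at most
$\alpha^\circledast(\lambda)-\lambda r$ for every $\lambda\ge0$. Conclude by
(F3).
\end{proof}

\section{An information bound implies a deviation inequality}

Neither symmetry nor ergodicity is used in this section.

\begin{proof}[Proof of Lemma \ref{lem-FK}]
Taking $\nu=\nu_g$ in (i) gives (ii), by (\ref{nug}). Taking
$g=\sqrt{d\nu/d\mu}$ in (ii), when $I(\nu|\mu)<\infty$, gives (i).

For $g\in\dd_2(\LL)$, (F2) shows that $g_t:=P_t^Vg$ stays in $\dd_2(\LL)$ and
$$
\frac12\frac d{dt}\|g_t\|_\mu^2=\mu(Vg_t^2)-\EE(g_t,g_t).
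$$
Under (ii) this derivative is nonpositive, and (iii) follows because
$\dd_2(\LL)$ is dense in $L^2(\mu)$. Under (iii) it is nonpositive at $t=0$.
This is (ii) on $\dd_2(\LL)$, and it extends to $\dd(\EE)$ by closure.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-up}]
It suffices to treat finite $\gamma$. Consider the two quadratic forms
$$
q(g):=\mu(wg^2),\qquad B(g):=\EE(g,g)-\gamma\mu(g^2),\qquad g\in\dd(\EE).
$$
By the hypothesis and (\ref{nug}), $B(g)\ge0$ whenever $q(g)\ge0$.

If $q\le0$ on $\dd(\EE)$, then $w\le0$ $\mu$-a.e., because $\dd(\EE)$ is dense
in $L^2(\mu)$. In that case $\ee_\mu L_t(w^+)=0$, and the probability to be
bounded is zero. We may therefore suppose that $q$ takes the value $1$, and
define
$$
\lambda:=\inf\{B(g);\ q(g)=1\}\in[0,\infty).
$$

Let $q(g)=1$ and $q(h)=-1$. The polynomial $q(g+sh)=1+2s\mu(wgh)-s^2$ has a
real root $s$. Every quadratic form $F$ satisfies
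$$
F(g+sh)+F(sg-h)=(1+s^2)\,[F(g)+F(h)].
$$
With $F=q$, this shows that $q(sg-h)=0$ as well. With $F=B$, it then shows that
$B(g)+B(h)\ge0$. Taking the infimum over $g$, we get $B(h)\ge-\lambda$.

Thus $B\ge\lambda q$ wherever $q$ equals $1$, $0$ or $-1$, and hence everywhere
by homogeneity. This is condition (ii) of Lemma \ref{lem-FK} for
$V=\lambda w+\gamma$. Consequently
$$
\pp_\beta\big(L_t(w)>0\big)\le\ee_\beta e^{\lambda tL_t(w)}
=e^{-\gamma t}\Big\<\frac{d\beta}{d\mu},P_t^V1\Big\>_\mu
\le e^{-\gamma t}\Big\|\frac{d\beta}{d\mu}\Big\|_\mu ,
$$
as claimed.
\end{proof}

\section{Symmetry and ergodicity imply the lower bound}

We weight the paths on $[0,t]$ so that each $X_s$ has law $\nu$, and check that
the weight is typically no larger than about $e^{tI(\nu|\mu)}$.

\begin{proof}[Proof of Lemma \ref{lem-low}]
We may assume that $I:=I(\nu|\mu)$ is finite.

\medskip\noindent$\bullet$ \textsl{Step 1. Reduction to $\nu=g^2\mu$, where
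$0<g\in\dd_2(\LL)$ and $g$, $1/g$, $\LL g$ are bounded.}
Let $f=\sqrt{d\nu/d\mu}$ and, for $n\ge1$,
$$
f_n:=(f\wedge n)+\frac1n,\qquad g_n:=\int_0^\infty ne^{-ns}P_sf_n\,ds .
$$
Then $1/n\le g_n\le n+1$, $g_n\in\dd_2(\LL)$, and $-\LL g_n=n(f_n-g_n)$ is
bounded. Since $\LL1=0$, adding a constant does not change the energy. By (F1)
and $\EE(f_n-g_n,f_n-g_n)\ge0$,
$$
I\ge\EE(f_n,f_n)\ge\EE(g_n,g_n)+2\EE(g_n,f_n-g_n)
=\EE(g_n,g_n)+2n\|f_n-g_n\|_\mu^2 .
$$
Hence $\EE(g_n,g_n)\le I$ and $g_n\to f$ in $L^2(\mu)$. It follows that
$\nu_{g_n}(w)>0$ for large $n$ and that $\limsup_nI(\nu_{g_n}|\mu)\le I$. So it
is enough to prove the lemma for the measures $\nu_{g_n}$, which have the
announced form.

\medskip\noindent$\bullet$ \textsl{Step 2. The two-point formula.}
With $g$ as in Step 1, let $V:=-\LL g/g\in b\BB$. Then
$\nu(V)=\<-\LL g,g\>_\mu=I$. Moreover $(\LL+V)g=0$, so $P_s^Vg=g$ by (F2). The
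operators
$$
K_sh:=g^{-1}P_s^V(gh)
$$
therefore form a symmetric semigroup on $L^2(\nu)$ which preserves positivity
and fixes the constants. For $t>0$ define
$$
Z_t:=g(X_0)\,e^{tL_t(V)}\,g(X_t),\qquad\qq_t:=Z_t\cdot\pp_\mu .
$$
For $h,k\in b\BB$ and $0\le s\le s'\le t$, the Markov property and the symmetry
of $P_s^V$ give
\begin{equation}\label{two}
\begin{aligned}
\ee_\mu\big[Z_t\,h(X_s)k(X_{s'})\big]
&=\big\<g,\,P_s^V\big(h\,P^V_{s'-s}(k\,P^V_{t-s'}g)\big)\big\>_\mu\\
&=\<h,K_{s'-s}k\>_\nu .
\end{aligned}
\end{equation}
Taking $k=1$, we see that $\qq_t$ is a probability measure under which each
$X_s$, $s\le t$, has law $\nu$. Expanding a square, we also obtain
\begin{equation}\label{square}
\tfrac12\,\ee_\mu\big[Z_t\,(k(X_t)-k(X_0))^2\big]
=\|k\|_\nu^2-\<k,K_tk\>_\nu=\|k\|_\nu^2-\|K_{t/2}k\|_\nu^2 .
\end{equation}

\medskip\noindent$\bullet$ \textsl{Step 3. A weak law of large numbers.}
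Let $h\in b\BB$ with $\nu(h)=0$, and put
$$
c(s):=\<h,K_sh\>_\nu=\|K_{s/2}h\|_\nu^2\ge0 .
$$
By (\ref{square}) applied to $K_{s/2}h$, the function $c$ is nonincreasing, so
it has a limit at infinity. Therefore
$$
\|K_sh-K_{s'}h\|_\nu^2=c(2s)-2c(s+s')+c(2s')\longrightarrow0
\qquad(s,s'\to\infty),
$$
and $K_sh$ converges in $L^2(\nu)$. Its limit $k$ is bounded by $\sup|h|$ and
is fixed by every $K_t$. Since $Z_t>0$, (\ref{square}) shows that
$k(X_t)=k(X_0)$ $\pp_\mu$-a.s., for each $t$. Conditioning on $X_0$ gives
$P_tk=k$ $\mu$-a.e., so $k$ is constant by ergodicity. Hence
$c(s)\to\<h,k\>_\nu=0$, and by (\ref{two}),
\begin{equation}\label{lln}
\ee_\mu\big[Z_t\,L_t(h)^2\big]
=\frac1{t^2}\int_0^t\!\!\int_0^tc(|s-s'|)\,ds\,ds'
\le\frac2t\int_0^tc(s)\,ds\longrightarrow0 .
\end{equation}

\medskip\noindent$\bullet$ \textsl{Step 4. Conclusion.}
The set $D:=\{d\beta/d\mu\ge1\}$ has positive $\mu$-measure, because the
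density has mean one. As $g>0$, also $\nu(D)>0$. Fix $\vep>0$ and let
$$
A_t:=\{X_0\in D,\ L_t(w)>0,\ L_t(V)\le I+\vep\}.
$$
Apply Chebyshev's inequality and (\ref{lln}) to $w-\nu(w)$ and to $V-I$. The
last two conditions in $A_t$ then hold with $\qq_t$-probability tending to one,
so $\qq_t(A_t)\to\nu(D)>0$. On $A_t$ we have
$$
Z_t\le(\sup g)^2\,e^{t(I+\vep)}\,\frac{d\beta}{d\mu}(X_0).
$$
Integrating over $A_t$ with respect to $\pp_\mu$ yields
$$
\qq_t(A_t)\le(\sup g)^2\,e^{t(I+\vep)}\,\pp_\beta\big(L_t(w)>0\big).
$$
Take logarithms, divide by $t$, and let $t\to\infty$ and then $\vep\to0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remarks}{\rm\
\begin{enumerate}[(i)]
\item The topology of $\XX$, the regularity of the paths and the strong Markov
property play no role. Ergodicity is used once, in Step 3, and only through its
definition.

\item Steps 1 and 4 apply unchanged to finitely many functions $w_1,\dots,w_m$
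in $b\BB$ with $\nu(w_i)>0$. In the symmetric case and for $\beta\ll\mu$, the
same argument therefore proves the large deviation lower bound for the
occupation measure in the $\tau$-topology, with rate $I(\cdot|\mu)$. This is
the result that \cite{GLWY} takes from \cite{Wu00b}.
\end{enumerate}
}\end{remarks}

\begin{thebibliography}{99}

\bibitem{BG} S.~G. Bobkov and F.~G\"otze.
Exponential integrability and transportation cost related to logarithmic
Sobolev inequalities. \emph{J. Funct. Anal.} 163 (1999), 1--28.

\bibitem{DS} J.-D. Deuschel and D.~W. Stroock.
\emph{Large Deviations}. Academic Press, 1989.

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan.
Asymptotic evaluation of certain Wiener integrals for large time. In
\emph{Functional Integration and its Applications}, Clarendon Press, 1975,
15--33.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda.
\emph{Dirichlet Forms and Symmetric Markov Processes}, second edition.
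De Gruyter, 2011.

\bibitem{FT} M.~Fukushima and M.~Takeda.
A transformation of a symmetric Markov process and the Donsker-Varadhan theory.
\emph{Osaka J. Math.} 21 (1984), 311--326.

\bibitem{GGW} F.~Gao, A.~Guillin and L.~Wu.
Bernstein type's concentration inequalities for symmetric Markov processes.
arXiv:1002.2163.

\bibitem{GL} N.~Gozlan and C.~L\'eonard.
A large deviation approach to some transportation cost inequalities.
\emph{Probab. Theory Related Fields} 139 (2007), 235--283.

\bibitem{GLs} N.~Gozlan and C.~L\'eonard.
Transport inequalities. A survey. arXiv:1003.3852.

\bibitem{GLWW} A.~Guillin, C.~L\'eonard, F.-Y. Wang and L.~Wu.
Transportation-information inequalities for Markov processes (II): relations
with other functional inequalities. arXiv:0902.2101.

\bibitem{GLWY} A.~Guillin, C.~L\'eonard, L.~Wu and N.~Yao.
Transportation-information inequalities for Markov processes.
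\emph{Probab. Theory Related Fields} 144 (2009), 669--695. arXiv:0706.4193.

\bibitem{JK} N.~Jain and N.~Krylov.
Large deviations for occupation times of Markov processes with $L_2$
semigroups. \emph{Ann. Probab.} 36 (2008), 1611--1641.

\bibitem{LY} D.~Lacker and L.~C. Yeung.
A characterization of transportation-information inequalities for Markov
processes in terms of dimension-free concentration. arXiv:2012.02304.

\bibitem{PT} I.~P\'olik and T.~Terlaky.
A survey of the S-lemma. \emph{SIAM Rev.} 49 (2007), 371--418.

\bibitem{SZ} J.~F. Sturm and S.~Zhang.
On cones of nonnegative quadratic functions.
\emph{Math. Oper. Res.} 28 (2003), 246--267.

\bibitem{TT} M.~Takeda and Y.~Tawara.
A large deviation principle for symmetric Markov processes normalized by
Feynman-Kac functionals. \emph{Osaka J. Math.} 50 (2013), 287--307.

\bibitem{Wu00c} L.~Wu.
A deviation inequality for non-reversible Markov processes.
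\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 435--445.

\bibitem{Wu00b} L.~Wu.
Uniformly integrable operators and large deviations for Markov processes.
\emph{J. Funct. Anal.} 172 (2000), 301--376.

\end{thebibliography}

\end{document}
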